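\documentclass{amsart}
\usepackage{amssymb}

\newcommand\gm{\mathbb{G}_m}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\cPic{\mathcal{P}\!\mathit{ic}}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\spec{Spec}
\DeclareMathOperator\codim{codim}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Der{Der}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[proposition]{Remarks}

\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cI{\mathcal{I}}
\newcommand\cK{\mathcal{K}}
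\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\C{\mathbb C}
\newcommand\A{\mathbb A}
\newcommand\PP{\mathbb P}
\newcommand\fa{\mathfrak a}
\newcommand\fg{\mathfrak g}
\newcommand\fm{\mathfrak m}
\newcommand\tX{\widetilde X}
\newcommand\oX{\overline X}
\newcommand\sA{\mathsf A}

\title[Partial Fourier--Mukai transform]{Partial Fourier--Mukai transform beyond the dimensional estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\to B$ be a degenerate abelian scheme. Arinkin and Fedorov embedded a twisted derived category of $\Pic^\tau(X/B)$ into the derived category of $X$, assuming Ng\^o's estimates $\delta\le\codim$. We show that the estimates are unnecessary if $X$ has rational singularities; in this case no group action has to be assumed either. For arbitrary singularities we show that $\delta\le\codim+1$ suffices, and that the theorem is false under the assumption $\delta\le\codim+2$.

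Under our hypotheses we also prove that $\Pic^\tau(X/B)$ has connected fibers. This answers a question of Arinkin and Fedorov.
\end{abstract}

\maketitle

\section{Introduction}
Mukai's equivalence~\cite{Mukai} between the derived categories of dual abelian varieties rests on one computation: the direct image of the Poincar\'e bundle is a shifted skyscraper at the origin. Arinkin and Fedorov~\cite{AF} carried out this computation for families $\pi:X\to B$ with singular fibers and obtained a fully faithful Fourier--Mukai functor. They assume that a smooth commutative group scheme $A\to B$ acts on $X$ and satisfies the \emph{dimensional estimates} of Ng\^o~\cite{Ngo}:
\begin{equation}\label{eq:Ngo}
 \delta(b)\le\codim b\qquad\text{for all }b\in B.
\end{equation}
Here $\delta(b)$ is the dimension of the affine part of $A_b$. In this paper we study to what extent~\eqref{eq:Ngo} is needed.

\subsection{}
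We begin with the simplest form of our result. Let $\Pic^\tau(X/B)$ be the space of fiberwise numerically trivial line bundles, and let $\iota'$ be its zero section. If $\pi$ has a section, there is a normalized universal line bundle $L$ over $\Pic^\tau(X/B)\times_BX$.

\begin{theorem*}
Let $\pi:X\to B$ be a flat projective morphism, with a section, between smooth connected schemes over a field of characteristic zero. Assume that the generic fiber is an abelian variety of dimension $g$, and that the fibers over points of codimension one are integral. Then
\begin{itemize}
\item $\Pic^\tau(X/B)\to B$ is smooth and has connected fibers;
\item $Rp_{1,*}L\simeq\iota'_*\ell[-g]$ for a line bundle $\ell$ over $B$;
\item the functor $D(\Pic^\tau(X/B))\to D(X)$ with kernel $L$ is fully faithful.
\end{itemize}
\end{theorem*}

This is a special case of Theorems~\ref{th:main} and~\ref{th:rational}. The theorem in~\cite[Sect.~1.1]{AF} has three further hypotheses: all geometric fibers are integral, the smooth locus of $\pi$ is a group scheme acting on $X$, and~\eqref{eq:Ngo} holds. It does not assert connectedness.

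\subsection{Singular total spaces}
The main theorem of~\cite{AF} allows $X$ to be singular, and one would like to remove~\eqref{eq:Ngo} from it altogether. This turns out to be impossible. We prove that no estimate is needed at points $b$ over which $X$ has rational singularities, and that
\[
 \delta(b)\le\codim b+1
\]
is enough at the remaining points (Corollary~\ref{co:AF}). The constant $1$ is optimal: Theorem~\ref{th:example} gives a one-parameter degeneration of abelian threefolds that satisfies every hypothesis of~\cite{AF} except~\eqref{eq:Ngo}, and violates every conclusion.

It is asked in~\cite[Remarks~2.3(ii)]{AF} whether $\Pic^\tau(X/B)=\Pic^0(X/B)$ for degenerate abelian schemes. We prove this equality under our weaker hypotheses. Over $\C$, it says that $H^2(X_b,\Z)$ is torsion free for every closed point $b$.

\subsection{Earlier work}
For compactified Jacobians of curves with planar singularities, the cohomology of line bundles and the equality $\Pic^\tau=\Pic^0$ are studied in~\cite{EGK,ArinkinJacobians,MRV}. For Lagrangian fibrations, the sheaves $R^i\pi_*\cO_X$ were computed by Matsushita~\cite{Matsushita}, and group actions without the integrality assumption of~\cite{AF} are constructed in~\cite{Kim,dCKS}. These families satisfy~\eqref{eq:Ngo}, after passing to a versal family in the case of curves. Over a one-dimensional base, Koll\'ar~\cite{KollarNeron} showed that the neutral component of the N\'eron model acts on minimal models.

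A different problem is to compactify $\Pic^\tau(X/B)$ so that the functor becomes an equivalence; see~\cite{ArinkinAutoduality,BMP} and the survey~\cite{MSY}. We do not address it here.

Lemma~\ref{lm:split} and Section~\ref{sect:reduced} refine arguments of~\cite{AF}. The main new ingredients are the use of the rational map `multiplication by $n$' in Section~\ref{sect:rational}, the proof of connectedness in Section~\ref{sect:connected}, and the example in Section~\ref{sect:example}. Other sources are credited where they are used.

\subsection{Conventions}
All schemes are over $\Q$. The base $B$ is an integral regular excellent scheme with generic point $\eta$; we put $\codim b:=\dim\cO_{B,b}$. `Projective' means `projective locally over the base'. We write $\cT(X/B)$ for the dual of $\Omega_{X/B}$, and $D(X)$ for the quasicoherent derived category.

We use the \emph{acyclicity lemma}~\cite{PS} in the following form. Over a regular local ring of dimension $r$, let $F$ be a bounded complex of finite free modules in degrees $\ge m$ whose cohomology has finite length. Then $H^i(F)=0$ for $i<m+r$.

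\section{Main results}

\subsection{Parallelizable families}
We work with vector fields in place of a group action.

\begin{definition}
A flat projective morphism $\pi:X\to B$ of relative dimension $g$ is a \emph{parallelizable family} if
\begin{enumerate}
\item[(i)] $X$ is Cohen--Macaulay, $X_\eta$ is smooth and geometrically connected, and the fibers over points of codimension one are reduced;
\item[(ii)] $\cT(X/B)\simeq\pi^*\fa$ for a vector bundle $\fa$ over $B$.
\end{enumerate}
For $b\in B$, choose a geometric point $\bar b$ over it and put
\[
 \delta(b):=\max_x\,\dim\ker(\fa_{\bar b}\to T_xX_{\bar b}),
\]
where $x$ ranges over the closed points of $X_{\bar b}$.
\end{definition}

\begin{remarks}\label{rm:def}
(a) By (i), $\pi$ is smooth outside a subset of codimension at least two in $X$. Hence $X$ is normal and integral, $\pi_*\cO_X=\cO_B$, and the geometric fibers are connected. The sheaf $\omega_{X/B}$ is reflexive, so $\omega_{X/B}=\pi^*(\wedge^g\fa)^{-1}$ and $\pi$ is Gorenstein. Since $X_\eta$ has trivial tangent bundle, it is a torsor over an abelian variety $A_\eta$ with Lie algebra $\fa_\eta$. In particular, the vector fields in $\fa$ commute.

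(b) Recall the hypotheses of~\cite[Def.~2.1]{AF} other than~\eqref{eq:Ngo}. The base is smooth over a field. The morphism $\pi$ is flat, projective and Gorenstein, with reduced connected equidimensional geometric fibers, and $\omega_{X/B}$ is a pullback from $B$. A smooth commutative group scheme $A$ of finite type acts on $X$; generically $X$ is an $A$-torsor; and every fiber has a point with finite stabilizer. We call such a family a \emph{weak degenerate abelian scheme}.

It is parallelizable, with $\fa=\Lie(A/B)$. Indeed, the determinant of $\pi^*\fa\to\cT(X/B)$ on the smooth locus extends to $X$ by normality, so it comes from $B$. It has no zeros, because every fiber has a smooth point with finite stabilizer. As both sheaves are reflexive, $\pi^*\fa=\cT(X/B)$. By~\cite[Prop.~5.17]{AF}, the maximal dimension of a stabilizer equals the dimension of the affine part of $A_b$, so the two meanings of $\delta(b)$ agree.
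\end{remarks}

Suppose that $\pi_*\cO_X=\cO_B$ holds universally. Then $\Pic^\tau(X/B)$ is an algebraic space of finite type over $B$, open in $\Pic(X/B)$; see~\cite[Thm.~7.3]{Artin} and~\cite[Exp.~XIII, Thm.~4.7]{SGA6}. The corresponding stack $\cPic^\tau(X/B)$ is a $\gm$-gerbe over it. Let $\cL$ be the universal line bundle over $\cPic^\tau(X/B)\times_BX$, and let
\[
 \iota:B\times\mathrm B(\gm)\to\cPic^\tau(X/B)
\]
correspond to $\cO_X$. As in~\cite{AF}, a superscript $(i)$ on a sheaf or on a derived category means that $\gm$ acts with weight $i$.

\begin{theorem}\label{th:main}
Let $\pi:X\to B$ be a parallelizable family. Assume that every $b\in B$ satisfies at least one of the following conditions:
\begin{enumerate}
\item[(A)] $X$ has rational singularities at all points of $X_b$;
\item[(B)] $X_b$ is reduced and $\delta(b)\le\codim b+1$.
\end{enumerate}
Then
\begin{enumerate}
\item\label{it:O} $R^i\pi_*\cO_X$ is locally free of rank $\binom gi$ and commutes with base change;
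\item\label{it:smooth} $\Pic^\tau(X/B)\to B$ is smooth and separated;
\item\label{it:image} $Rp_{1,*}\cL\simeq\iota_*(\wedge^g\fa)^{(1)}[-g]$;
\item\label{it:FM} the functor
\[
 D^{(-1)}(\cPic^\tau(X/B))\to D(X):\cF\mapsto Rp_{2,*}(\cL\otimes p_1^*\cF)
\]
is fully faithful;
\item\label{it:conn} the fibers of $\Pic^\tau(X/B)\to B$ are geometrically connected, that is, $\Pic^\tau(X/B)=\Pic^0(X/B)$.
\end{enumerate}
\end{theorem}

Parts \eqref{it:O}--\eqref{it:FM} are proved in Sections~\ref{sect:Pic}--\ref{sect:reduced}, and part~\eqref{it:conn} in Section~\ref{sect:connected}. By Remark~\ref{rm:def}(b), we obtain the following strengthening of~\cite[Thm.~1 and Cor.~2.4]{AF}.

\begin{corollary}\label{co:AF}
Let $X\to B$ be a weak degenerate abelian scheme. Assume that $\delta(b)\le\codim b+1$ whenever $b$ is the image of a point at which the singularity of $X$ is not rational. Then all conclusions of Theorem~\ref{th:main} hold.
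\end{corollary}

\subsection{Example: families with rational singularities}
For such families the vector fields exist automatically.

\begin{theorem}\label{th:rational}
Let $B$ be smooth over a field of characteristic zero, and let $\pi:X\to B$ be flat and projective. Assume that $X$ has rational singularities and that $X_\eta$ is a torsor over an abelian variety. Assume also that either the fibers over points of codimension one are integral, or these fibers are reduced and $\omega_{X/B}$ is the pullback of a line bundle over $B$. Then $\pi$ is parallelizable, so all conclusions of Theorem~\ref{th:main} hold.
\end{theorem}

This is proved in Section~\ref{sect:Neron}. Here $\delta(b)-\codim b$ can be arbitrarily large. For instance, the $g$-th fiber power of an elliptic surface has toric singularities over a nodal fiber, and there $\delta(b)=g$ and $\codim b=1$.

\subsection{Sharpness}
\begin{theorem}\label{th:example}
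Let $\sA$ be a complex abelian threefold. There is a weak degenerate abelian scheme $X\to\A^1$, equal to $\sA\times\gm$ over $\gm$, such that $\delta(0)=3$ and $\dim H^1(X_0,\cO_{X_0})\ge4$. For this family, $\Pic^\tau(X/\A^1)$ is not smooth over $\A^1$, the complex $Rp_{1,*}\cL$ is not supported on the zero section, and the Fourier--Mukai functor is not fully faithful.
\end{theorem}

This is proved in Section~\ref{sect:example}. Thus `$+1$' cannot be replaced by `$+2$' in Theorem~\ref{th:main} or in Corollary~\ref{co:AF}. The failure in the example occurs in codimension one; we do not know whether the bound is sharp in each higher codimension separately.

\section{The relative Picard stack}\label{sect:Pic}
In Sections~\ref{sect:Pic}--\ref{sect:connected}, $\pi:X\to B$ is a parallelizable family. We write $P:=\Pic^\tau(X/B)$. Working locally over $B$, we fix a relatively ample line bundle $\Theta$.

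We say that we are in the \emph{local situation} if $B=\spec R$, where $(R,\fm)$ is a complete regular local ring with algebraically closed residue field $k$. The subscript $0$ then denotes the closed fiber. Given $b\in B$, we may take for $R$ the completed strict henselization of $\cO_{B,b}$. The morphism $\spec R\to B$ is regular, so this base change preserves parallelizability and conditions (A) and (B).

\subsection{The structure sheaf}
Contraction with $c_1(\Theta)\in H^1(X,\Omega_{X/B})$ defines
\[
 \varphi:\fa\to R^1\pi_*\cO_X.
\]

\begin{lemma}[{cf.~\cite[Prop.~7.1]{AF}}]\label{lm:split}
Suppose that $B$ is affine and $\fa$ is free. Then $\varphi$ and the cup product give a decomposition
\[
 R\Gamma(X,\cO_X)\simeq C\oplus\bigoplus_{i=0}^g\wedge^i\fa[-i],
\]
where $C$ is a perfect complex with torsion cohomology.
\end{lemma}
\begin{proof}
The cup product gives $\alpha:\bigoplus\wedge^i\fa[-i]\to R\Gamma(X,\cO_X)$. By Serre duality, the target is self-dual with values in $\wedge^g\fa[-g]$. The composition of $\alpha$ with its transpose induces pairings $\wedge^i\fa\otimes\wedge^{g-i}\fa\to\wedge^g\fa$, which can be computed on the generic fiber. They equal the exterior product multiplied by $\pm(\Theta_\eta^g)/g!\ne0$, so they are perfect. Hence $\alpha$ splits. It is an isomorphism over $\eta$.
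\end{proof}

In particular, $\wedge^\bullet\fa_b$ embeds into $H^\bullet(X_b,\cO)$ for every $b$, and $\fa_b$ embeds into the space of vector fields on $X_b$.

In the local situation, let $v_1,\dots,v_g$ be a basis of $\fa$. Exponentiating \v Cech cocycles and applying Grothendieck's existence theorem, we obtain a line bundle
\begin{equation}\label{eq:exp}
 \exp\Bigl(\sum a_i\varphi(v_i)\Bigr)\quad\text{over }X\otimes_RR[[a_1,\dots,a_g]].
\end{equation}

\begin{lemma}\label{lm:smooth}
Suppose that $\dim H^i(X_b,\cO)=\binom gi$ for all $i$ and $b$. Then $P$ is smooth of relative dimension $g$. On every geometric fiber of $P$, the direct image of a universal line bundle is, near the origin, the residue field of the origin placed in degree $g$.
\end{lemma}
\begin{proof}
Pass to the local situation. By Nakayama's Lemma $C=0$, so $P$ is an algebraic space and $T_0P_0=\fa_0$. The completed local ring of $P$ at the origin is therefore a quotient of a power series ring in $g$ variables over $R$. It also surjects onto such a ring by~\eqref{eq:exp}. Hence $P$ is smooth at the origin.

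By translation and Hensel's Lemma, $P$ is smooth at a point of $P_0(k)$ if and only if this point lies on a section. These points form an open subgroup. It contains all torsion points, because $\mu_m$-torsors over $X_0$ lift to $X$. Every component of $P_0$ contains a torsion point, so $P$ is smooth along $P_0$.

At the origin of $P_0$, the direct image is represented by a minimal free complex with terms $H^i(X_0,\cO)\otimes\cO_{P_0,0}$. The linear part of its differential is the cup product with $T_0P_0=H^1(X_0,\cO)$, as in~\cite{GL}. Since $H^\bullet(X_0,\cO)=\wedge^\bullet\fa_0$, the linear parts form the Koszul complex. The last claim follows.
\end{proof}

\subsection{Good points}
\begin{definition}
A point $b\in B$ is \emph{good} if $\dim H^i(X_b,\cO)=\binom gi$ for all $i$, and $H^\bullet(X_{\bar b},M)=0$ for every non-trivial numerically trivial line bundle $M$ over the geometric fiber $X_{\bar b}$.
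\end{definition}

By semicontinuity, this does not depend on the choice of $\bar b$.

\begin{proposition}\label{pr:good}
If all points of $B$ are good, then parts \eqref{it:O}--\eqref{it:FM} of Theorem~\ref{th:main} hold.
\end{proposition}
\begin{proof}
Part~\eqref{it:O} and smoothness follow from Lemmas~\ref{lm:split} and~\ref{lm:smooth}. Choose universal line bundles on \'etale charts of $P$. The restriction of the perfect complex $Rp_{1,*}\cL$ to each fiber of $P$ is the residue field of the origin in degree $g$. Hence this complex is $\cF[-g]$, where $\cF$ is flat over $B$ and locally generated by one element. So $\cF$ is a line bundle over a closed subspace $Z\subset P$, which is flat over $B$ and meets every fiber in the reduced origin. Thus $Z\to B$ is an isomorphism, and $Z$ is the zero section because $B$ is reduced. In particular, $P$ is separated. By base change, the line bundle is $R^g\pi_*\cO_X=\wedge^g\fa$, with weight one. This proves \eqref{it:smooth} and~\eqref{it:image}.

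The functor in~\eqref{it:FM} has a left adjoint with kernel $\cL^{-1}\otimes\omega_{X/B}[g]$. By flat base change, the kernel of the composition is the pullback of $Rp_{1,*}\cL\otimes(\wedge^g\fa)^{-1}[g]$ under the division morphism of $\cPic^\tau(X/B)$. By~\eqref{it:image}, this is the kernel of the identity functor, and~\eqref{it:FM} follows.
\end{proof}

\subsection{Integrating vector fields}
The next lemma is used in Sections~\ref{sect:connected} and~\ref{sect:example}.

\begin{lemma}\label{lm:action}
Let $G\to B$ be a smooth separated commutative group space with connected fibers. Let $\psi:G_\eta\to A_\eta$ be a homomorphism whose differential maps $\Lie(G/B)$ into $\fa$. Then the action of $G_\eta$ on $X_\eta$ extends to an action of $G$ on $X$.
\end{lemma}
\begin{proof}
View $\psi$ as a rational map from $G$ to the separated $B$-scheme $\Aut_B(X)$. Whether it is defined at a point can be checked after a flat base change, since the closure of its graph commutes with such base changes. Exponentiating $d\psi$, we get an action on $X$ of the formal completion of $G$ along the zero section. Over $\eta$ it agrees with $\psi$. Hence $\psi$ is defined on the completed local rings along the zero section, and therefore on a neighborhood $G'$ of this section. The multiplication $G'\times_BG'\to G$ is smooth and surjective, and $\psi(xy)=\psi(x)\psi(y)$. So $\psi$ is defined everywhere. It is a homomorphism because it is one over $\eta$.
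\end{proof}

\section{Rational singularities}\label{sect:rational}
\begin{proposition}\label{pr:A}
A point satisfying \textup{(A)} is good.
\end{proposition}

We pass to the local situation, so that $X$ has rational singularities everywhere, and fix a trivialization of $\omega_X:=\omega_{X/R}$. Let $\rho:Z\to X$ be any resolution that is an isomorphism over $\eta$. Then $R\rho_*\cO_Z=\cO_X$ and $R\rho_*\omega_Z=\omega_X$.

The group
\[
 \Lambda:=\ker(\Pic(Z)\to\Pic(X_\eta))
\]
is free abelian. Indeed, it is the group of vertical divisors modulo the divisors of prime elements $r\in R$. For each $r$, choose a component of the divisor of $r$ that dominates $\spec R/r$ and has multiplicity one; it exists because $\pi$ has reduced fibers in codimension one. The remaining vertical prime divisors form a basis of $\Lambda$.

\subsection{Line bundles of finite order}\label{sect:torsion}
If $M$ is a line bundle of finite order over $Z$, then the $R$-modules $H^i(Z,\omega_Z\otimes M)$ are torsion free. For varieties this is due to Koll\'ar~\cite{KollarI}. In our setting it is the injectivity theorem~\cite[Thm.~B(ii)]{Murayama}, applied to the semi-ample bundle $M$ and to the divisor of an element of $R$. Hence $H^i(X,M)$ is torsion free for every $M\in\Pic(X)$ of finite order.

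For $M=\cO_X$ this gives $C=0$, so Lemma~\ref{lm:smooth} applies. A non-trivial line bundle $M_0$ of finite order over $X_0$ lifts to a line bundle $M$ of finite order over $X$. As $\Lambda$ is torsion free, $M_\eta$ is non-trivial and thus has no cohomology. Therefore $R\Gamma(X,M)=0$, and $H^\bullet(X_0,M_0)=0$.

\subsection{Multiplication by $n$}
It remains to treat line bundles of infinite order, such as those in the unipotent part of $P_0$. Let $N>0$ kill the class of the torsor $X_\eta$. Since $R$ is strictly henselian, $P(R)$ is the group of fiberwise numerically trivial line bundles over $X$.

\begin{lemma}\label{lm:n}
Let $n>0$ and $n\equiv1\pmod N$. For every $M\in P(R)$, the complex $R\Gamma(X,M)$ is a direct summand of $R\Gamma(X,M^n)$.
\end{lemma}
\begin{proof}
There is a morphism $X_\eta\to X_\eta$ that is geometrically a translate of the multiplication by $n$. Choose the resolution $Z$ so that it extends to $\nu:Z\to X$. Then $M\mapsto\nu^*M\otimes\rho^*M^{-n}$ is a homomorphism $P(R)\to\Lambda$. Multiplication by any non-zero integer is \'etale on $P$, so the sections meeting the neutral component of $P_0$ form a divisible subgroup of finite index in $P(R)$. Since $\Lambda$ is free, the homomorphism vanishes. Thus
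\[
 R\Gamma(X,M\otimes R\nu_*\cO_Z)=R\Gamma(Z,\nu^*M)\simeq R\Gamma(Z,\rho^*M^n)=R\Gamma(X,M^n).
\]
It is now enough to split $\cO_X\to R\nu_*\cO_Z$ (cf.~\cite{Kovacs}). As $\rho_*\omega_Z=\omega_X$, the generator of $\omega_X$ gives a section of $\omega_Z$. This section and the trace yield
\[
 \cO_X\to R\nu_*\cO_Z\to R\nu_*\omega_Z\to\omega_X=\cO_X.
\]
On the generic fiber, and hence everywhere, the composition is multiplication by~$n^g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:A}]
The argument is in the spirit of~\cite{PR}. Let $\Sigma\subset P_0$ be the closed set of line bundles with non-zero cohomology. By Lemma~\ref{lm:smooth} and Section~\ref{sect:torsion}, the origin is isolated in $\Sigma$ and is its only torsion point. Take $M\in\Sigma(k)$. Lifting $M$ to $P(R)$ and applying Lemma~\ref{lm:n}, we see that $M^{1+jN}\in\Sigma$ for all $j\ge0$. The closure $H$ of $\{M^{jN}:j\ge0\}$ is an algebraic subgroup, and $MH^0\subset\Sigma$. A power of $M$ lies in the divisible group $H^0$, so $MH^0$ contains a torsion point, which must be the origin. As the origin is isolated, $MH^0$ is a single point and $M$ is trivial.
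\end{proof}

\section{Reduced fibers}\label{sect:reduced}
\begin{proposition}\label{pr:B}
Suppose that $b$ satisfies \textup{(B)} and that all other points of $\spec\cO_{B,b}$ are good. Then $b$ is good.
\end{proposition}

We pass to the local situation and assume $g\ge1$. Put $d=\dim R$ and $\delta=\delta(b)$, so that $\delta\le d+1$. All geometric fibers are reduced and connected, so $P$ is an algebraic space. By~\cite[Lemma~3.9]{AF}, a numerically trivial line bundle over such a fiber is trivial if it has a non-zero section. Together with Serre duality, this gives
\begin{equation}\label{eq:ends}
 H^0(X_0,M)=H^g(X_0,M)=0\qquad\text{for non-trivial }M\in P_0.
\end{equation}
Also, the minimal free complex representing $C$ lies in degrees $\ge1$. Hence the torsion module $H^1(C)$ embeds into a free module, so it vanishes and $H^1(X,\cO_X)=\fa$.

\subsection{Versal families}
Let $U$ be a smooth $R$-scheme, and let $\cM$ be a fiberwise numerically trivial line bundle over $U\times_BX$. We say that $\cM$ is \emph{versal} if its Kodaira--Spencer map
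\[
 \cT(U/B)\to R^1p_{1,*}\cO=\fa\otimes\cO_U
\]
is an isomorphism. Then $U$ has relative dimension $g$, and the differential of $U_0\to P_0$ identifies each tangent space with $\varphi(\fa_0)$. Put $\cK:=Rp_{1,*}\cM$.

\begin{lemma}[{cf.~\cite[Prop.~5.18]{AF}}]\label{lm:support}
If $\cM$ is versal, then $\dim(U_0\cap\supp\cK)\le\delta$.
\end{lemma}
\begin{proof}
The contraction of $c_1(\cM)$ with any $v\in\fa$ is a section of $\fa\otimes\cO_U$. It vanishes over $\eta$, hence everywhere. The rest of the proof concerns the closed fiber, and we may extend $k$ to an uncountable algebraically closed field.

Let $G\subset\Aut(X_0)$ be the smallest algebraic subgroup whose Lie algebra contains $\fa_0$. It is connected and commutative. By the preceding paragraph it fixes the class of $M:=\cM_u$ for every $u\in U_0(k)$. Hence a central extension of $G$ by $\gm$ acts on $M$, with $\gm$ acting by dilations~\cite[Props.~5.4 and~5.6]{AF}. Suppose that $H^i(X_0,M)$ has dimension $r>0$. Its determinant is a character of weight $r$ of the extension, so $M^r$ is $G$-linearizable.

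Choose a closed orbit $O=G/H\subset X_0$; it is an abelian variety. Linearized line bundles over $O$ correspond to characters of $H$, so there are countably many of them. Thus the restriction morphism $U_0\to\Pic(O)$ takes countably many values on the $k$-points of $\supp\cK$. It is therefore constant on each irreducible component of $U_0\cap\supp\cK$. Its differential at any point is the composition
\[
 \fa_0\to\Lie O\to H^1(O,\cO_O).
\]
The second map is contraction with $c_1(\Theta|_O)$, and it is injective because $\Theta$ is ample. The kernel of the first has dimension at most $\delta$. So the fibers of $U_0\to\Pic(O)$ have dimension at most $\delta$.
\end{proof}

\begin{lemma}\label{lm:trivial}
If $\cM$ is versal, then $\cM_u$ is trivial for every geometric point $u$ of $\supp\cK$.
\end{lemma}
\begin{proof}
The triviality locus is closed, being the locus where $H^0\ne0$. So it suffices to consider a generic point $\xi$ of $\supp\cK$. Suppose $\cM_\xi$ is non-trivial. Then $\xi\in U_0$, because the non-closed points of $B$ are good. By Lemma~\ref{lm:support},
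\[
 \dim\cO_{U,\xi}\ge d+g-\delta\ge g-1.
\]
The cohomology of $\cK_\xi$ has finite length. By~\eqref{eq:ends}, $\cK_\xi$ is represented by a free complex in degrees $1,\dots,g-1$. The acyclicity lemma gives $\cK_\xi=0$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:B}}
Artin approximation holds for excellent henselian local rings~\cite{Popescu}. Apply it to the line bundle~\eqref{eq:exp} modulo $(\fm,a_1,\dots,a_g)^2$. We get a line bundle $\cM$ over $U\times_BX$, where $(U,u)$ is an \'etale neighborhood of the closed origin of $\A^g_R$. The bundle $\cM_u$ is trivial, and after shrinking $U$ the family is versal.

As $U_0\to P_0$ is unramified, Lemma~\ref{lm:trivial} shows that $u$ is isolated in $U_0\cap\supp\cK$. Let $F^0\to\dots\to F^g$ be the minimal free complex representing $\cK|_{U_0}$ at $u$; the rank of $F^i$ is $\dim H^i(X_0,\cO)$. By the acyclicity lemma, $F$ is a resolution of $H^g(F)$.

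The module $F^g$ has rank one. By duality, the last differential of $F$ is the transpose of the first differential of the analogous complex for $\cM^{-1}$. Up to sign, the linear part of the latter is the injective map $T_uU_0\to H^1(X_0,\cO)$. So the entries of this differential generate the maximal ideal, and $H^g(F)=k$. Thus $F$ is the minimal resolution of $k$, and $\dim H^i(X_0,\cO)=\binom gi$.

It follows that $C=0$, so $P$ is smooth by Lemma~\ref{lm:smooth}. Universal line bundles on \'etale charts of $P$ are versal. Applying Lemma~\ref{lm:trivial} to them, we see that $b$ is good.\qed

\begin{proof}[Proof of Theorem~\ref{th:main}\eqref{it:O}--\eqref{it:FM}]
By Propositions~\ref{pr:A} and~\ref{pr:B} and induction on the codimension, all points of $B$ are good. Now apply Proposition~\ref{pr:good}.
\end{proof}

\section{Connectedness of $\Pic^\tau$}\label{sect:connected}
We first treat fibers whose Picard group contains no torus. We then reduce the general case to this one by taking quotients by $\gm$.

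\subsection{Fibers without toric part}
\begin{proposition}\label{pr:notorus}
Let $Y$ be a projective scheme over an algebraically closed field $k$ of characteristic zero. Assume that the $k$-algebra $H^\bullet(Y,\cO_Y)$ is generated in degree one, that $H^\bullet(Y,M)=0$ for all non-trivial $M\in\Pic^\tau(Y)$, and that $\Pic^0(Y)$ contains no non-trivial torus. Then $\Pic^\tau(Y)=\Pic^0(Y)$.
\end{proposition}
\begin{proof}
By the Lefschetz principle we may take $k=\C$. Let $V$ be the unipotent radical of $\Pic^0(Y)$. Then $Q:=\Pic^0(Y)/V$ is an abelian variety; put $a=\dim Q$.

Let $Y'$ be the seminormalization of $Y_{red}$. By Traverso's theorem~\cite{Traverso}, $\Pic(Y'\times\A^1)=\Pic(Y')$, so the pullback to $Y'$ kills $V$. Hence there is a line bundle $\cN$ over $Q\times Y'$ parameterizing the pullbacks of the points of $\Pic^0(Y)$. Moreover, the image of $H^1(Y,\cO)$ in $H^1(Y',\cO)$ has dimension at most $a$. Therefore
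\begin{equation}\label{eq:high}
 H^i(Y,\cO)\to H^i(Y',\cO)\quad\text{is zero for }i>a.
\end{equation}

Choose a finite semi-simplicial resolution $\epsilon:Y_\bullet\to Y'$ by smooth projective schemes that satisfies cohomological descent~\cite{GNPP}. Put $\cD:=R\epsilon_*\cO_{Y_\bullet}$; it is a bounded complex with coherent cohomology. Let $\chi$ be a unitary local system of rank one on $Y$, and let $M_\chi$ be the associated line bundle. We claim, following the idea of Du~Bois and Jarraud~\cite{DJ}, that the composition
\begin{equation}\label{eq:DB}
 H^i(Y,\chi)\to H^i(Y,M_\chi)\to H^i(Y',\cD\otimes M_\chi)
\end{equation}
is surjective. By descent, it is induced by the projection from the de Rham complex of $(Y_\bullet,\chi)$ to the complex of $(0,q)$-forms. The antiholomorphic forms make up a subcomplex of the former. By Hodge theory on each $Y_p$, this subcomplex maps quasi-isomorphically to the latter. The claim follows.

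Every point of the compact group $\Pic^\tau(Y)/V$ is represented by some $M_\chi$, since such points form a compact subgroup containing all torsion points. For $L\in\Pic^\tau(Y)$, consider the perfect complex
\[
 \cK_L:=Rp_{1,*}(\cN\otimes p_2^*(\cD\otimes L))
\]
on $Q$. Its derived fiber at $q$ is $R\Gamma(Y',\cD\otimes M_\chi)$, where $M_\chi$ represents $q\cdot L$. By~\eqref{eq:DB}, this fiber vanishes unless $M_\chi$ is trivial.

Thus $\cK_L=0$ if $L\notin\Pic^0(Y)$, and $\cK_{\cO}$ is supported at the origin. The fiber of $\cK_\cO$ there is $R\Gamma(Y',\cD)$. It is non-zero in degree zero, and it lies in degrees $0,\dots,a$ by~\eqref{eq:high} and~\eqref{eq:DB}. By the acyclicity lemma, $\cK_\cO$ is a non-zero sheaf of finite length placed in degree $a$. So its Euler characteristic is non-zero.

On the other hand, tensoring with a numerically trivial line bundle preserves the Euler characteristics of coherent sheaves on $Q\times Y'$; see~\cite[Thm.~6.3]{Kleiman}. Hence $\cK_L\ne0$ for all $L\in\Pic^\tau(Y)$, and all such $L$ lie in $\Pic^0(Y)$.
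\end{proof}

\subsection{The quotient by $\gm$}\label{sect:quotient}
Now consider the local situation under the hypotheses of Theorem~\ref{th:main}. We know that $P$ is smooth and separated; let $P^0$ be its fiberwise neutral component. Assume that $P^0_0$ contains a non-trivial torus. We will construct a parallelizable family $\oX\to B$ of relative dimension $g-1$. The subscript $n$ denotes reduction modulo $\fm^{n+1}$, and $T:=\gm$. The covering and the linearization below are modeled on those of Mumford~\cite{Mumford} and Alexeev~\cite{Alexeev}.

\subsubsection{The action}
The bundle $\Theta$ defines an isogeny $A_\eta\to P_\eta$ with differential $\pm\varphi$. Choose $\psi:P_\eta\to A_\eta$ whose composition with it is the multiplication by some $N>0$. Then $d\psi$ maps $\Lie(P/B)$ isomorphically onto $\fa$. By Lemma~\ref{lm:action}, $P^0$ acts on $X$. Since $P$ is separated, the identity
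\begin{equation}\label{eq:shift}
 \psi(x)^*\Theta\otimes\Theta^{-1}=x^N\qquad(x\in P^0)
\end{equation}
extends from the generic fiber to all of $P^0$.

\subsubsection{The covering}
The cocharacter group of $P^0_0$ is $H^1_{\text{\'et}}(X_0,\Z)$ by~\cite[Thm.~1]{Geisser}. A primitive element of this group is a connected $\Z$-torsor $\tX_0\to X_0$, which lifts uniquely to $\tX_n\to X_n$. Let $\sigma$ generate the deck group. The torsor splits over the normalization of $X_{0,red}$, so the irreducible components of $\tX_0$ are finite over $X_0$.

Let $\cM$ be the line bundle over $T\times X_n$ obtained from the trivial bundle over $T\times\tX_n$ by letting $\sigma$ act through the coordinate $t$ of $T$. It defines compatible homomorphisms $T\to P^0_n$. The homomorphism $T\to P_0^0$ is injective, because the finite cyclic quotients of the covering are connected. In particular, $T$ acts on $X_n$.

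The action of a smooth connected group $G$ on $X_0$ lifts uniquely to $\tX_0$. Indeed, by descent along the normalization~\cite[Exp.~VIII, Sect.~9]{SGA4}, $\Z$-torsors are described by the connected components of the \v Cech nerve of the normalization. So every $\Z$-torsor over $G\times X_0$ comes from $X_0$. Thus $P^0_0$ acts on $\tX_0$, and $T$ acts on every $\tX_n$.

By~\eqref{eq:shift}, the action of $t\in T$ lifts to automorphisms of the pullback of $\Theta$ to $\tX_n$ whose commutator with $\sigma$ is $t^{\pm N}$. These lifts form an extension of $T$ by $\Aut(\Theta)=\gm$. Such an extension is a split torus, so it can be split compatibly for all $n$. We obtain a $T$-linearization of $\Theta$ over $\tX_n$. Its weights at the fixed points are shifted by a non-zero constant under $\sigma$. Replacing $\Theta$ by $\Theta^2$ and twisting by a character, we may assume that \emph{all these weights are odd}.

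\subsubsection{The quotient}
Let $U_0\subset\tX_0$ be the set of points whose limits for $t\to0$ and $t\to\infty$ have weights of opposite signs. On any invariant projective closed subscheme of $\tX_0$, this is both the stable and the semistable locus. Only finitely many components carry weights of both signs, so $U_0$ is open and quasi-compact.

The set $U_0$ is non-empty. Indeed, both signs occur, $\tX_0$ is connected, and two components that meet have a common fixed point. So some component carries both signs, and its generic point lies in $U_0$.

Geometric invariant theory, applied to the schematic closure of $U_0$, gives an affine geometric quotient $U_0\to\oX_0$ with $\oX_0$ projective. A power $\Theta^e$ descends to an ample line bundle $\overline\Theta$. Let $U_n\subset\tX_n$ be the corresponding open subschemes. Taking $T$-invariants is exact, so the quotients $\oX_n:=U_n/T$ are flat over $R/\fm^{n+1}$, are compatible, and carry compatible lifts of $\overline\Theta$. By Grothendieck's existence theorem, they come from a flat projective $R$-scheme $\oX$.

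\subsubsection{Cyclic coverings}\label{sect:cyclic}
Let $X'\to X$ be a $\mu_m$-torsor. The action of $T$ lifts to $X'_n$; this follows from the K\"unneth formula for $H^1_{\text{\'et}}(T\times X_0,\mu_m)$, since $T$ has a fixed point on $X_0$. Let $\tX'_n$ and $U'_n$ be the pullbacks of $X'$ to $\tX_n$ and $U_n$. As above, the quotients $U'_n/T$ come from a flat projective $R$-scheme $\oX'$.

The inclusion of an orbit in $U_0$ extends to a morphism $\PP^1\to\tX_0$, so the torsor is trivial over each orbit. Hence $\mu_m$ acts freely on $\oX'_0$. Thus $\oX'_0\to\oX_0$ is a $\mu_m$-torsor whose pullback to $U_0$ is $U_0'$.

\begin{lemma}\label{lm:connected}
Each connected component of $\tX'_0$ contains at most one connected component of $U'_0$. In particular, $\oX_0$ is connected.
\end{lemma}
\begin{proof}
Take $j\gg0$. Let $E_n$ be the module of sections of $\Theta^{ej}$ over $\tX'_n$ with quasi-compact support. It is a rational $T$-module, and by the definition of $\cM$,
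\[
 E_n=H^0(T\times X'_n,\cM\otimes\Theta^{ej}).
\]
By Serre vanishing on $T\times X'_0$ and flatness, the maps $E_{n+1}\to E_n$ are surjective. So are the induced maps of $T$-invariants.

Let $W\subset\tX'_0$ be the schematic closure of $U'_0$, and let $\cI\subset\cO_{\tX'_0}$ be the annihilator of the ideal of $W$. This is an equivariant coherent sheaf on the projective scheme $W$, equal to $\cO$ over $U'_0$. The finitely generated graded module $\bigoplus_jH^0(W,\cI\otimes\Theta^{ej})^T$ therefore defines the structure sheaf of $\oX'_0$. Hence $E_0^T\to H^0(\oX'_0,\overline\Theta^j)$ is surjective for $j\gg0$. By Nakayama's Lemma, so is
\[
 \varprojlim E_n^T\to H^0(\oX',\overline\Theta^j).
\]

Thus, given two connected components of $U'_0$, there is a section of $\Theta^{ej}$ over the formal scheme $\varinjlim\tX'_n$ that vanishes identically on one of them but not on the other. This formal scheme is normal, because its completed local rings at closed points are those of $X$. So a section vanishing on a non-empty open subset of a connected component vanishes on the whole component. The lemma follows.
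\end{proof}

\begin{lemma}\label{lm:quotient}
The family $\oX\to B$ is parallelizable of relative dimension $g-1$ and satisfies the hypotheses of Theorem~\ref{th:main}.
\end{lemma}
\begin{proof}
The Lie algebra of $T$ spans a direct summand of $\fa$ of rank one; let $\bar\fa$ be the quotient. The vector fields in $\fa$ are $T$-invariant, so $\bar\fa$ acts on every $\oX_n$ and hence on $\oX$.

Let $x\in U_0(k)$, let $\bar x\in\oX$ be its image, and let $\Gamma\subset T$ be its finite stabilizer. The coordinate on the orbit $T/\Gamma$ extends, compatibly in $n$, to an invertible eigenfunction $f$ on an invariant affine neighborhood of $x$ in $U_n$. This neighborhood is then $T\times^\Gamma\{f=1\}$. Passing to completions, we get a complete local $R$-algebra $S$ with an action of $\Gamma$ such that
\[
 \widehat\cO_{X,x}=S[[z]],\qquad\widehat\cO_{\oX,\bar x}=S^\Gamma.
\]
Here $\Lie T$ is spanned by $\partial_z$. Hence $\Der_R(S)=S\otimes\bar\fa$, and the derivations in $\bar\fa$ are $\Gamma$-invariant.

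All rings here are excellent. Normality, the Cohen--Macaulay property, reducedness of a given fiber, and rationality of singularities along a given fiber ascend and descend along faithfully flat regular morphisms. They are also inherited by invariants of finite groups. So they pass from $X$ to $S$, to $S^\Gamma$, and to $\oX$; note that every point of $\oX$ specializes to some $\bar x$.

An $R$-automorphism of finite order of the domain $S$ is trivial if it acts trivially on the residue field and on the relative tangent space at a point where the fiber is regular. Since $\bar\fa$ is $\Gamma$-invariant, $\spec S\to\spec S^\Gamma$ is \'etale at all such points. In particular, it is \'etale over $\eta$ and in codimension one. Thus $\oX_\eta$ is smooth, and
\[
 \Der_R(S^\Gamma)=\Der_R(S)^\Gamma=S^\Gamma\otimes\bar\fa.
\]

By Lemma~\ref{lm:connected}, $H^0(\oX,\cO)$ is a normal domain, finite over $R$. It is unramified in codimension one, because the fibers there are reduced. By purity of the branch locus it equals $R$. Hence $\oX_\eta$ is geometrically connected, and $\oX$ is parallelizable.

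It remains to check that $\delta$ does not increase. Any point of $\oX$ lifts to a homomorphism $y:S\to\kappa$, for some $x$ and some algebraically closed field $\kappa$. Suppose that $v\in\bar\fa\otimes_R\kappa$ vanishes at the given point of $\oX$. Then the Taylor homomorphism
\[
 S\to\kappa[[\varepsilon]]:\quad s\mapsto\sum_j y(v^js)\,\varepsilon^j/j!
\]
maps $S^\Gamma$ to $\kappa$. Since $S$ is integral over $S^\Gamma$, it maps $S$ to $\kappa$, so $v$ vanishes at $y$. Then a suitable lift of $v$ to $\fa\otimes_R\kappa$ vanishes at the point $(y,z=0)$ of $X$. This proves the claim.
\end{proof}

\subsection{End of proof of Theorem~\ref{th:main}}
We prove part~\eqref{it:conn} by induction on $g$, working in the local situation. If $P_0^0$ contains no torus, in particular if $g=0$, then Proposition~\ref{pr:notorus} applies to $X_0$. Otherwise, construct $\oX$ as above. By Lemma~\ref{lm:quotient} and induction, $\overline P:=\Pic^\tau(\oX_0)$ is connected.

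The group $P_0^0$ preserves $U_0$, since it is connected and commutes with $T$. So both $P^0_0/T$ and $\overline P$ act on $\oX_0$. The Lie algebra of each maps isomorphically onto the space $\bar\fa_0$ of vector fields. Hence both are isogenous to the same subgroup of $\Aut(\oX_0)$, and their torsion subgroups are isomorphic to $(\Q/\Z)^r$ with the same $r$.

Torsion points of $P_0$ and $\overline P$ are classes of $\mu_m$-torsors. Therefore Section~\ref{sect:cyclic} gives a map $(P_0)_{tors}\to\overline P_{tors}$. It is a homomorphism, because the pullback of torsors along $U_0\to\oX_0$ is injective, the fibers being connected. By Lemma~\ref{lm:connected}, a torsor is in the kernel exactly when it splits over $\tX_0$, that is, when its class lies in $T$. We obtain injections
\[
 (\Q/\Z)^r\simeq(P_0^0)_{tors}/T_{tors}\hookrightarrow(P_0)_{tors}/T_{tors}\hookrightarrow\overline P_{tors}\simeq(\Q/\Z)^r.
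\]
An injective endomorphism of $(\Q/\Z)^r$ is bijective. So all torsion points of $P_0$ lie in $P_0^0$, and $P_0=P_0^0$.\qed

\section{Proof of Theorem~\ref{th:rational}}\label{sect:Neron}
The scheme $X$ is normal and Cohen--Macaulay. An invariant volume form on $X_\eta$ is a rational section of $\omega_{X/B}$ with vertical divisor. If the fibers in codimension one are integral, this divisor is a pullback from $B$. So $\omega_{X/B}$ is a pullback in both cases. Working locally, we fix a generator $\theta$ of $\omega_{X/B}$. Put $\fa:=\pi_*\cT(X/B)$; this sheaf is reflexive because $\pi$ is flat.

\subsection{Codimension one}
We use the usual comparison of volume forms (cf.~\cite[Sect.~4.3]{BLR} and~\cite{KollarNeron}). Let $R$ be the strict henselization of $B$ at a point of codimension one, with uniformizer $t$. The smooth locus $X_R^{sm}$ has a section, so the generic fiber is an abelian variety; let $\cN$ be its N\'eron model. The N\'eron property gives a birational morphism $X_R^{sm}\to\cN$. An invariant generator of $\omega_{\cN/R}$ pulls back to $t^j\theta$ times a unit, where $j\ge0$.

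Since $X_R$ has rational singularities, $\theta$ is regular on a resolution. The rational map from $\cN$ to the resolution is defined in codimension one, so $\theta$ is regular on $\cN$. Hence $j=0$, and $X_R^{sm}\to\cN$ is \'etale. Thus $\Lie\cN$ trivializes the relative tangent sheaf over $X_R^{sm}$, and by reflexivity over $X_R$.

We see that the morphism of reflexive sheaves $\pi^*\fa\to\cT(X/B)$ is an isomorphism in codimension one. So it is an isomorphism.

\subsection{Local freeness}
For a projective surjection $f$ from a smooth variety, Koll\'ar~\cite{KollarI,KollarII} proved that $Rf_*\omega$ is the direct sum of its shifted cohomology sheaves, and that these are torsion free. Applying this to a resolution of $X$, we get the same statement for $R\pi_*\cO_X$. This complex is self-dual up to a shift. Hence, for $j>0$, the torsion sheaf $\mathcal Ext^j(R^i\pi_*\cO_X,\cO_B)$ is a summand of a torsion free sheaf, and it vanishes. Thus $R^1\pi_*\cO_X$ is locally free of rank $g$.

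Over the locus where $\fa$ is locally free, $\pi$ is parallelizable. There $\varphi:\fa\to R^1\pi_*\cO_X$ is locally split by Lemma~\ref{lm:split}, so it is an isomorphism. The complement of this locus has codimension at least two, so $\varphi$ is an isomorphism everywhere. Hence $\fa$ is a vector bundle.\qed

\section{Proof of Theorem~\ref{th:example}}\label{sect:example}
We construct a degeneration $Y$ of $\PP^3$ with $H^2(Y,\cO_Y)\ne0$, and then normalize it in a finite covering $\sA\to\PP^3$.

\subsection{A degeneration of $\PP^3$}\label{sect:Y}
Let $F_1,F_2\in\C[\xi_0,\xi_1,\xi_2]$ be a cubic and a quartic that meet transversally in twelve points, none of them on the line $\xi_0=0$. Put
\[
 S:=\C[\xi_0,\xi_1,\xi_2,y_1,y_2,z,u,v]/(uy_1-F_1,\;uy_2-F_2).
\]
This is a complete intersection of dimension six. It is smooth and irreducible where $u\ne0$, and the divisor $u=0$ is reduced. So $S$ is a normal domain. Grade it by $\Z^2$:
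\[
\begin{array}{cccccc}
 u&\xi_i&y_2&y_1&z&v\\ \hline
 (0,-1)&(1,0)&(4,1)&(3,1)&(1,2)&(0,1)
\end{array}
\]
The character $(7,2)$ lies between the rays spanned by the degrees of $y_2$ and $y_1$. Its semistable locus $V\subset\spec S$ is the complement of
\begin{equation}\label{eq:unstable}
 \{u=\xi=y_2=0\}\cup\{y_1=z=v=0\}\cup\{\xi=y_1=y_2=z=0\},
\end{equation}
where $\xi=(\xi_0,\xi_1,\xi_2)$. The torus $\gm^2$ acts on $V$ with finite stabilizers. The geometric quotient $Y:=V/\gm^2$ is normal, and it is projective over $\spec S_{(0,0)}=\spec\C[t]$, where $t:=uv$. The invariant rational map
\[
 x=(x_0:x_1:x_2:x_3):=(v\xi_0:v\xi_1:v\xi_2:uz)
\]
identifies the part of $Y$ over $t\ne0$ with $\PP^3\times\gm$. Where it is defined, $x$ maps the divisor $t=0$ to the set $\Sigma$ of thirteen points that consists of $(0:0:0:1)$ and $\{F_1=F_2=x_3=0\}$.

The generic points of $Y_0$ lie in two charts, over which the action is free. In the chart $u=z=1$ we have $x=(t\xi_0:t\xi_1:t\xi_2:1)$. In the chart $v=\xi_0=1$ we have $x_0=1$, $F_i(x)=ty_i$ and $x_3=tz$. In both charts we see the following.
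\begin{enumerate}
\item[$(\dagger)$] At a generic point of $Y_0$, the functions $s_1/t,s_2/t,s_3/t$ are \'etale coordinates of $Y$ over $\A^1$, where $s_1,s_2,s_3$ are local parameters of $\PP^3$ at the corresponding point of $\Sigma$.
\end{enumerate}

\begin{lemma}\label{lm:H2}
$H^2(Y,\cO_Y)\ne0$.
\end{lemma}
\begin{proof}
The ring $\C[\xi]$ is free over $\C[\xi_0,F_1,F_2]$, with a homogeneous basis whose top degree is $2+3=5$. So $S$ is free over $S':=\C[\xi_0,y_1,y_2,z,u,v]$, with a basis element of degree $(5,0)$. Let $Z\subset\spec S'$ be given by~\eqref{eq:unstable} with $\xi_0$ in place of $\xi$. It has codimension three, and $V$ is the preimage of its complement. Hence
\[
 H^2(V,\cO_V)=S\otimes_{S'}H^3_Z(S')\supset S\otimes_{S'}H^3_{(u,\xi_0,y_2)}(S').
\]
The class $(u\xi_0y_2)^{-1}$ has degree $(-5,0)$. Its product with the basis element above is a non-zero element of $H^2(V,\cO_V)_{(0,0)}=H^2(Y,\cO_Y)$.
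\end{proof}

Let $J:=(v\xi_0,v\xi_1,v\xi_2,uz)\subset\cO_V$, and let $V^\circ\subset V$ be the complement of the zero locus of $J$.

\begin{lemma}\label{lm:CM}
The complement of $V^\circ$ has codimension two. The reflexive extensions of $x^*\Omega^1_{\PP^3}$ and $x^*\Omega^2_{\PP^3}$ from $V^\circ$ to $V$ are maximal Cohen--Macaulay.
\end{lemma}
\begin{proof}
Since $uz,v$ is a regular sequence, we have an exact sequence
\[
 0\to\cO_V/(\xi,uz)\xrightarrow{\;v\;}\cO_V/J\to\cO_V/(v,uz)\to0.
\]
The last term is a complete intersection of dimension four. Next,
\[
 S/(\xi,uz)=\C[y_1,y_2,z,u,v]/(uy_1,uy_2,uz).
\]
By~\eqref{eq:unstable}, the first term is therefore the structure sheaf of the smooth fourfold $\{\xi=u=0\}\subset V$. So $\cO_V/J$ is Cohen--Macaulay of codimension two, and the syzygy sheaf $\cS:=\ker(\cO_V^4\to J)$ is maximal Cohen--Macaulay. So is $\cS^\vee$, because $V$ is Gorenstein. Over $V^\circ$ the bundle $x^*\cO(1)$ is trivial, and the Euler sequence gives $x^*\Omega^1\simeq\cS$ and $x^*\Omega^2\simeq\cS^\vee$.
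\end{proof}

\subsection{The abelian covering}
Choose a finite morphism $f:\sA\to\PP^3$. Composing it with a general automorphism of $\PP^3$, we may assume that $f$ is \'etale over $\Sigma$. Put $\fg:=\Lie\sA$.

\begin{lemma}\label{lm:Horrocks}
The vector bundle $\cE:=f_*\cO_\sA$ is a direct sum of line bundles and of copies of $\Omega^1_{\PP^3}$ and $\Omega^2_{\PP^3}$.
\end{lemma}
\begin{proof}
Let $q\in\{1,2\}$. We have $H^q(\cE(m))=0$ for $m\ne0$. Pullback of forms gives $\alpha_q:\Omega^q\otimes\wedge^q\fg\to\cE$. On $H^q$ it is the contraction with the $q$-th power of an ample class, so it is an isomorphism there. By duality $\cE\simeq\cE^\vee\otimes\Omega^3$. The transpose of $\alpha_{3-q}$ is thus a map $\beta_q:\cE\to\Omega^q\otimes\wedge^{3-q}\fg^\vee$, also bijective on $H^q$. The bundles $\Omega^q$ are simple and $\Hom(\Omega^1,\Omega^2)=0$. So the matrix $(\beta_p\alpha_q)$ is triangular with invertible diagonal entries. Hence $\alpha_1\oplus\alpha_2$ splits. The complement has no intermediate cohomology in any twist, so it is a sum of line bundles by Horrocks' criterion~\cite{Horrocks}.
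\end{proof}

The scheme $V^\circ\times_{\PP^3}\sA$ is normal: it is smooth where $t\ne0$, and \'etale over $V^\circ$ along $t=0$. Let $W$ be the normalization of $V$ in it. As an $\cO_V$-module, $\cO_W$ is the reflexive extension of $x^*\cE$. By Lemmas~\ref{lm:CM} and~\ref{lm:Horrocks}, $W$ is Cohen--Macaulay. Put
\[
 X:=W/\gm^2.
\]
This is a normal variety, finite over $Y$ and equal to $\sA\times\gm$ over $t\ne0$. Locally it is the quotient of a Cohen--Macaulay slice by a finite group, so it is Cohen--Macaulay.

The morphism $X\to Y$ is \'etale at the generic points of $X_0$. By $(\dagger)$, the fiber $X_0$ is generically reduced, hence reduced. Also by $(\dagger)$, and because $f$ is \'etale over $\Sigma$, the vector fields $t\fg$ trivialize $\cT(X/\A^1)$ in codimension one, hence everywhere. Thus $X\to\A^1$ is parallelizable. In particular, it is Gorenstein with trivial dualizing sheaf.

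Let $A\to\A^1$ be the dilatation of $\sA\times\A^1$ at the origin of the fiber $t=0$; see~\cite[Sect.~3.2]{BLR}. It is a smooth commutative group scheme with Lie algebra $t\fg[t]$ and special fiber $\mathbb G_a^3$. By Lemma~\ref{lm:action} it acts on $X$, and the stabilizers of the smooth points of the fibers are finite. So $X$ is a weak degenerate abelian scheme with $\delta(0)=3$.

\subsection{End of proof}
The sheaf $\cO_Y$ is a direct summand of the direct image of $\cO_X$. The non-zero module $H^2(Y,\cO_Y)$ of Lemma~\ref{lm:H2} is supported at $t=0$, so $H^2(X,\cO_X)$ has $t$-torsion. Since $H^1(X,\cO_X)$ has rank three, the exact sequence
\[
 0\to H^1(X,\cO_X)/t\to H^1(X_0,\cO_{X_0})\to H^2(X,\cO_X)[t]\to0
\]
shows that $\dim H^1(X_0,\cO_{X_0})\ge4$.

Put $P:=\Pic^\tau(X/\A^1)$. The fiber $P_0$ is smooth of dimension at least four, while the other fibers have dimension three. So $P$ is not smooth over $\A^1$.

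The restriction of $Rp_{1,*}\cL$ to $P_0$ is locally a free complex in degrees $0,\dots,3$, and it is non-zero at the origin. By the acyclicity lemma, it is not supported at the origin.

Finally, the origin of $P_0$ lies both on $P_0$ and on the four-dimensional closure of the generic fiber, so it is a singular point of $P$. Its skyscraper sheaf $\cF$ therefore has $\Ext^i(\cF,\cF)\ne0$ for all $i\ge0$. The Fourier--Mukai transform of $\cF$ is the perfect complex $\cO_{X_0}$ on $X$, which has only finitely many non-zero self-$\Ext$ groups. So the functor is not fully faithful.\qed

\begin{thebibliography}{GNPP}

\bibitem[Ale]{Alexeev} V.~Alexeev, \emph{Complete moduli in the presence of semiabelian group action}, Ann. of Math. \textbf{155} (2002).

\bibitem[Ari1]{ArinkinJacobians} D.~Arinkin, \emph{Cohomology of line bundles on compactified Jacobians}, Math. Res. Lett. \textbf{18} (2011).

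\bibitem[Ari2]{ArinkinAutoduality} D.~Arinkin, \emph{Autoduality of compactified Jacobians for curves with plane singularities}, J. Algebraic Geom. \textbf{22} (2013).

\bibitem[AF]{AF} D.~Arinkin and R.~Fedorov, \emph{Partial Fourier--Mukai transform for integrable systems with applications to Hitchin fibration}, Duke Math. J. \textbf{165} (2016). Numbering follows the arXiv version.

\bibitem[Art]{Artin} M.~Artin, \emph{Algebraization of formal moduli I}, in: Global Analysis, Univ. Tokyo Press, 1969.

\bibitem[BMP]{BMP} Y.~Bae, S.~Molcho and A.~Pixton, \emph{Fourier transforms and Abel--Jacobi theory}, arXiv:2506.06116.

\bibitem[BLR]{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[dCKS]{dCKS} M.~A.~de~Cataldo, Y.-J.~Kim and C.~Schnell, \emph{Meromorphic group actions and the support theorem for Lagrangian fibrations}, arXiv:2607.12312.

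\bibitem[DJ]{DJ} P.~Du~Bois and P.~Jarraud, \emph{Une propri\'et\'e de commutation au changement de base des images directes sup\'erieures du faisceau structural}, C. R. Acad. Sci. Paris \textbf{279} (1974).

\bibitem[EGK]{EGK} E.~Esteves, M.~Gagn\'e and S.~Kleiman, \emph{Autoduality of the compactified Jacobian}, J. London Math. Soc. \textbf{65} (2002).

\bibitem[Gei]{Geisser} T.~Geisser, \emph{The affine part of the Picard scheme}, Compos. Math. \textbf{145} (2009); corrected version, arXiv:0704.0479.

\bibitem[GL]{GL} M.~Green and R.~Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. \textbf{90} (1987).

\bibitem[GNPP]{GNPP} F.~Guill\'en, V.~Navarro Aznar, P.~Pascual Gainza and F.~Puerta, \emph{Hyperr\'esolutions cubiques et descente cohomologique}, Lecture Notes in Math. 1335, Springer, 1988.

\bibitem[Hor]{Horrocks} G.~Horrocks, \emph{Vector bundles on the punctured spectrum of a local ring}, Proc. London Math. Soc. \textbf{14} (1964).

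\bibitem[Kim]{Kim} Y.-J.~Kim, \emph{The N\'eron model of a higher-dimensional Lagrangian fibration}, arXiv:2410.21193.

\bibitem[Kle]{Kleiman} S.~Kleiman, \emph{The Picard scheme}, in: Fundamental Algebraic Geometry, Amer. Math. Soc., 2005.

\bibitem[Kol1]{KollarI} J.~Koll\'ar, \emph{Higher direct images of dualizing sheaves I}, Ann. of Math. \textbf{123} (1986).

\bibitem[Kol2]{KollarII} J.~Koll\'ar, \emph{Higher direct images of dualizing sheaves II}, Ann. of Math. \textbf{124} (1986).

\bibitem[Kol3]{KollarNeron} J.~Koll\'ar, \emph{N\'eron models, minimal models, and birational group actions}, arXiv:2502.13800.

\bibitem[Kov]{Kovacs} S.~Kov\'acs, \emph{A characterization of rational singularities}, Duke Math. J. \textbf{102} (2000).

\bibitem[Mat]{Matsushita} D.~Matsushita, \emph{Higher direct images of dualizing sheaves of Lagrangian fibrations}, Amer. J. Math. \textbf{127} (2005).

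\bibitem[MSY]{MSY} D.~Maulik, J.~Shen and Q.~Yin, \emph{Dualizable abelian fibrations}, arXiv:2602.19318.

\bibitem[MRV]{MRV} M.~Melo, A.~Rapagnetta and F.~Viviani, \emph{Fourier--Mukai and autoduality for compactified Jacobians I}, J. Reine Angew. Math. \textbf{755} (2019).

\bibitem[Muk]{Mukai} S.~Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981).

\bibitem[Mum]{Mumford} D.~Mumford, \emph{An analytic construction of degenerating abelian varieties over complete rings}, Compos. Math. \textbf{24} (1972).

\bibitem[Mur]{Murayama} T.~Murayama, \emph{Relative vanishing theorems for $\mathbf Q$-schemes}, Algebr. Geom. \textbf{12} (2025); arXiv:2101.10397.

\bibitem[Ng\^o]{Ngo} B.~C.~Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. IH\'ES \textbf{111} (2010).

\bibitem[PS]{PS} C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES \textbf{42} (1973).

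\bibitem[PR]{PR} R.~Pink and D.~Roessler, \emph{A conjecture of Beauville and Catanese revisited}, Math. Ann. \textbf{330} (2004).

\bibitem[Pop]{Popescu} D.~Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. \textbf{104} (1986).

\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Tome 2, Lecture Notes in Math. 270, Springer, 1972.

\bibitem[SGA6]{SGA6} P.~Berthelot, A.~Grothendieck and L.~Illusie, \emph{Th\'eorie des intersections et th\'eor\`eme de Riemann--Roch}, Lecture Notes in Math. 225, Springer, 1971.

\bibitem[Tra]{Traverso} C.~Traverso, \emph{Seminormality and Picard group}, Ann. Scuola Norm. Sup. Pisa \textbf{24} (1970).

\end{thebibliography}
\end{document}
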